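# Nonlinearly stable three-dimensional solitons of any vorticity supported by the spin-orbit coupling and Rydberg-Rydberg interactions in free space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-dimensional (3D) semivortex (SV) solitons, with vorticities $(S,S+1)$ in their two components, have been found numerically in condensates with spin-orbit coupling (SOC) and Rydberg-Rydberg interactions (RRI). They are long-lived up to $S=4$ in a lattice and linearly stable up to $S=5$ in free space. We prove that there is no upper limit on $S$ if the RRI coefficients of the two components are unequal. For every $S$, in a regime of strong Rashba SOC, there is an exact SV soliton in free space which is a local minimum of the energy at fixed norm, strict up to phase shifts and translations. It is therefore stable against all small perturbations for all time.

## 1. Introduction

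Vortex solitons tend to split into fragments, and the tendency grows with the winding number. SOC supports stable or metastable fundamental SV solitons, with $S=0$, in 2D [1] and 3D [2], while RRI provides self-trapping without collapse [3]. Excited states (ESs), with $S\ge1$, need more. In 2D they have been stabilized numerically by modulated dipolar repulsion [4], by opposite signs of the two self-interactions [5], and by atom-molecule coupling [6].

In 3D, Zhao et al. [7] combined SOC, RRI and a real or $\mathcal{PT}$-symmetric lattice. Their ESs with $S\le4$ are long-lived but eventually decay, and they found the lattice to be necessary. Zhang et al. [8] then obtained free-space ESs up to $S=5$, whose linear stability was computed numerically. Their stability domain almost disappears at $S\ge6$. A recent lattice study treats fundamental SVs and four-peak vortex complexes [9]. On the rigorous side, Inui [10] constructed 2D SVs of every $S$ for the local nonlinearity and left their stability open.

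Here we prove nonlinear stability in 3D for every $S$, with no external potential. Strong Rashba SOC gives a trapped particle almost degenerate angular-momentum levels [11], and external gradient fields are known to reorder vortex levels [12]. We show that unequal RRI coefficients let the soliton create such a field itself. The idea of exploiting unequal interactions appears, in 2D and numerically, in Ref. [5]. The proof also uses log-concavity [13], displacement convexity [14] and the Lyapunov method [15].

## 2. The spin-orbit-coupled condensate with unequal Rydberg interactions

We consider the scaled Gross-Pitaevskii system of Ref. [7],

$$i\partial_t\psi_\pm=\Big[-\tfrac12\nabla^2+V_{\rm lat}+|\psi|^2+\tilde U*\big(\alpha_{\pm\pm}|\psi_\pm|^2+\alpha_{+-}|\psi_\mp|^2\big)\Big]\psi_\pm-i\lambda_0(\partial_x\mp i\partial_y)\psi_\mp ,\tag{1}$$

where $\tilde U=1/(1+r^6)$ and $r=|\mathbf r|$. We set $V_{\rm lat}=0$ unless stated otherwise. The Rashba term has the Hermitian form used in the energy functional of Ref. [7] and in Ref. [8], up to a constant phase of $\psi_-$. The equations printed in Ref. [7] also contain a $z$-derivative. It has the same sign in both components, so a phase factor removes it.

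The vorticity will be selected by the ratio

$$\beta=\frac{\alpha_{++}-\alpha_{--}}{\alpha_{++}+\alpha_{--}+2\alpha_{+-}} .$$

For a large number $\lambda$, put

$$\varepsilon=1/\lambda,\quad L=\ln\lambda,\quad A=L^{1/2},\quad b=L^{1/8},\quad \ell^6=A\varepsilon^2,\quad g=\varepsilon^2L^{-1/4}.$$

Choose the SOC strength, the norm $N$ and the RRI coefficients as

$$\lambda_0=\frac\lambda\ell,\qquad N=g\ell,\qquad(\alpha_{++},\alpha_{--},\alpha_{+-})=\frac{(b-1-2\beta,\ b-1+2\beta,\ -b-1)}{g\ell^9}.\tag{2}$$

Thus RRI is repulsive within each component and attractive between them.

We measure lengths in units of $\ell$ and time in units of $\ell^2$, and rescale the norm to one. Define

$$\Pi=-i(\sigma_x\partial_x+\sigma_y\partial_y),\qquad n=|\psi|^2,\qquad w=\psi^\dagger\sigma_z\psi,\qquad M=\textstyle\int w .$$

For a kernel $U$, write $U(f_1,f_2)=\int f_1\,(U*f_2)$. Up to a multiple of the norm, the energy is

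$$E=\tfrac12\|(\Pi+\lambda)\psi\|^2+\tfrac12\|\partial_z\psi\|^2+\tfrac g2\!\int\! n^2+\ell^{-6}\Big[-\tfrac12U(n,n)-\beta U(n,w)+\tfrac b2U(w,w)\Big].\tag{3}$$

Here $U=1-\ell^6K_\ell$ and $K_\ell=r^6/(1+\ell^6r^6)$. We also use $K=r^6$, cylindrical coordinates $(\rho,\theta,z)$, and $\zeta=x+iy$.

## 3. Results and discussion

**Theorem.** *Let $S\ge0$ be an integer and $2S<\beta<2S+2$. For every sufficiently large $\lambda$, system (1)–(2) has an exponentially localized stationary solution*

$$\phi=\big(F_+(\rho,z)e^{iS\theta},\ F_-(\rho,z)e^{i(S+1)\theta}\big),$$

*in which each component carries a share $\frac12+o(1)$ of the norm. Let $D(\psi)$ be the $H^1$ distance from $\psi$ to the set of translates and phase multiples of $\phi$. There are $\delta_0,C_0>0$, depending on $\lambda$ and $\beta$, with the following properties.*

*(a) If $\|\psi\|=1$ and $D(\psi)\le\delta_0$, then $D(\psi)^2\le C_0[E(\psi)-E(\phi)]$.*

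*(b) If $V_{\rm lat}$ is real (possibly zero) and $\delta=D(\psi(0))+\|V_{\rm lat}\|_\infty\le\delta_0$, then $D(\psi(t))\le C_0\sqrt\delta$ for all $t$.*

No symmetry is imposed on the perturbations. Part (b) applies to every $L^2$-continuous finite-energy solution whose norm is conserved and whose energy does not exceed its initial value. Galerkin approximation gives such global solutions for all $H^1$ data, because the energy and norm control the $H^1$ norm.

The mechanism is as follows. The soliton creates a trap $W$ and a Zeeman field $\beta W\sigma_z$. In these fields the level with total angular momentum $j$ has energy proportional to $\varepsilon^2(j^2-\beta j)$, up to a constant, so the lowest level is $j=S+\frac12$. The main task is to show that the response of the fields to a perturbation does not destroy this minimum.

Below, $m=S+\frac12$, the constants $c,C>0$ are independent of $\lambda$, and limits refer to $\lambda\to\infty$. It suffices to show that every sequence $\lambda\to\infty$ has a subsequence on which the theorem holds, so we pass to subsequences freely.

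### 3.1. The existence and shape of the SV solitons

**Basic estimates.** For $\kappa=O(1/A)$, define

$$\Lambda=\Pi+\lambda-\lambda\kappa\sigma_z,\qquad\|\eta\|_*^2=\|\eta\|^2+\|\Lambda\eta\|^2+\|\partial_z\eta\|^2+\langle\eta,K_\ell\eta\rangle .$$

At transverse momentum of modulus $q$, the eigenvalues of $\Lambda$ are $\lambda\pm(q^2+\lambda^2\kappa^2)^{1/2}$. The lower one vanishes at $q_0=\lambda\sqrt{1-\kappa^2}$, and $\Lambda^2\ge(q-q_0)^2/4$. Let $d$ be the distance in momentum space to the circle $q=q_0$, $p_z=0$. Since $\int(1+d)^{-4}\le C\lambda$, the Hausdorff-Young inequality gives

$$\|\eta\|_4\le C\lambda^{1/4}\|\eta\|_*,\qquad\|\eta\|_\infty\le C\lambda^{1/2}\|(1+d)^2\hat\eta\| .\tag{4}$$

Because $\Pi$ anticommutes with $\sigma_z$, any scalar function $G$ satisfies

$$G\sigma_z=\kappa G+\tfrac\varepsilon2\big(\Lambda G\sigma_z+G\sigma_z\Lambda-[\Pi,G]\sigma_z\big).\tag{5}$$

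If $|G|\le\ell^{-6}$, expectation values in a state $\eta$ therefore obey

$$|\langle G\sigma_z\rangle|\le|\kappa|\langle|G|\rangle+A^{-1/2}\|\Lambda\eta\|\langle|G|\rangle^{1/2}+\varepsilon\langle|\nabla G|\rangle .\tag{6}$$

**Profiles.** Sector $j\in\mathbb Z+\frac12$ is the eigenspace $-i\partial_\theta+\sigma_z/2=j$. The transverse Fourier transform of a function in this sector is $(2\pi q)^{-1/2}e^{i(j-\sigma_z/2)\varphi}a(q,z)$. We call $a$ its profile. With $s=i\partial_q$, the operators act on profiles as

$$\Pi=q\sigma_x,\qquad\rho^2=s^2+\frac{j^2-j\sigma_z}{q^2},\qquad\zeta=s-\frac iq\Big(j+\frac{1-\sigma_z}2\Big),\tag{7}$$

where $\zeta$ maps sector $j$ to sector $j+1$. A Fourier transform in $q-q_0$ identifies profiles with functions of $(s,z)\in\mathbb R^2$. We write $\eta\Rightarrow v$ if the profile of $\eta$ tends in $L^2$ to $v\chi_0$, where $\chi_0=(1,-1)/\sqrt2$.

Let $\chi(q)$ be the real unit eigenvector of the lower branch of $\Lambda$, chosen close to $\chi_0$ near $q_0$. For a test function $\tau$, smooth and compactly supported in $(q-q_0,z)$, let $T_j\tau$ have the profile $\tau\chi(q)$. By (7), for polynomials $G$ and uniformly in $|j|\le L$,

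$$G(\rho^2,z)T_j\tau\Rightarrow G(s^2,z)\tau,\qquad\Lambda^2T_j\tau\Rightarrow-\partial_s^2\tau .\tag{8}$$

Any sequence in sectors $|j|\le L$ with $\|\eta\|_*\le C$ has a subsequence with $\eta\Rightarrow v$. Indeed, a smooth cutoff at radius $R$ changes $\eta$ by $O(R^{-3})+o(1)$ in $L^2$. After the cutoff, (7) bounds $\partial_qa$ in $L^2(q>\lambda/2)$. The functions $(q-q_0)a$, $za$ and $\partial_za$ are also bounded, and the upper-branch component is $O(\varepsilon)$. Rellich's theorem applies. Fatou's lemma gives $\|\nabla v\|^2\le\liminf(\|\Lambda\eta\|^2+\|\partial_z\eta\|^2)$.

**Minimization.** We minimize $E$ over normalized, $z$-even functions in sector $m$. With $\kappa=\beta/(A+b)$, Eq. (3) becomes

$$\begin{aligned}E-E_*={}&\tfrac12\|\Lambda\psi\|^2+\tfrac12\|\partial_z\psi\|^2+\tfrac g2\!\int\! n^2+\tfrac{b\lambda^2}{2A}(M-\kappa)^2\\&+\tfrac12K_\ell(n,n)+\beta K_\ell(n,w)-\tfrac b2K_\ell(w,w),\end{aligned}\tag{9}$$

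with a constant $E_*\le-\ell^{-6}/2$. Since $n$ is even and $\max|\mathbf r\pm\mathbf r'|\ge r$, we have $K_\ell*n\ge K_\ell/2$. Also $|\nabla K_\ell|\le6(1+K_\ell)$. By (6), the last two terms of (9) are bounded in modulus by

$$CbA^{-1/2}\big[1+\|\Lambda\psi\|^2+K_\ell(n,n)\big],$$

and $bA^{-1/2}\to0$. Hence $E-E_*\ge c\|\psi\|_*^2-C$.

Equation (5) gives $|M-\kappa|\le\varepsilon\|\Lambda\psi\|$. Together with (4) and (8), this shows that for normalized $z$-even test functions

$$E(T_m\tau)-E_*\to\mathcal E(\tau):=\tfrac12\|\nabla\tau\|^2+\tfrac12K(n_\tau,n_\tau).$$

Here $n_\tau$ is the distribution of $\mathbf r=(s\cos\varphi,s\sin\varphi,z)$ under $|\tau|^2ds\,dz\,d\varphi/2\pi$. The infimum $I$ of $E$ is thus $E_*+O(1)<0$.

At fixed large $\lambda$, a minimizing sequence keeps a definite part of its norm in a fixed ball. Its weak limit therefore has squared norm $\vartheta>0$. The quadratic part of (3) is nonnegative, so $E(\sqrt\vartheta\psi)\ge\vartheta^2E(\psi)$. The Brezis-Lieb splitting [16] then yields $I\ge[\vartheta^2+(1-\vartheta)^2]I$, which forces $\vartheta=1$. So a minimizer $\phi$ exists.

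From now on, $n,w,M$ refer to $\phi$. We reset $\kappa=(\beta-bM)/A$, which changes $\Lambda$ by only $O(b/A)$. The gradient of $E$ preserves the imposed symmetries, so $\phi$ solves the full stationary equation $H\phi=\mu\phi$. With a constant absorbed into $\mu$,

$$H=H^0+gn,\qquad H^0=\tfrac12(\Lambda^2-\partial_z^2)+\mathcal V,\qquad\mathcal V=K_\ell*(n+\beta w)+\sigma_zK_\ell*(\beta n-bw).$$

Since $M\to0$, the two components have asymptotically equal norms.

**Localization.** We have $K_\ell*n\le C(1+K_\ell)$. Apply (6) first to $\phi$ with $G=K_\ell(\mathbf r-\cdot)$, and then to the Zeeman term of $\mathcal V$. This gives

$$c\|\eta\|_*^2-C\|\eta\|^2\le\langle\eta,H^0\eta\rangle\le C\|\eta\|_*^2 .\tag{10}$$

Thus $\mu=O(1)$, and the essential spectra of $H^0$ and $H$ recede to $+\infty$. For real $G$ one has $\mathrm{Re}\langle G^2\psi,H\psi\rangle=\langle G\psi,HG\psi\rangle-\frac12\||\nabla G|\psi\|^2$, and likewise for $H^0$. Take $G=e^{\min(r,R)}$ and let $R\to\infty$. Every normalized eigenfunction $\psi$ of $H$ or $H^0$ with bounded eigenvalue then obeys

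$$\|e^r\psi\|_*\le C,\qquad|\langle\eta,G\sigma_z\psi\rangle|\le CA^{-1}\|\eta\|_* .\tag{11}$$

The second bound follows from (5), for any $G$ such that $G$ and $\nabla G$ are polynomially bounded.

Since $\|gn\phi\|\le g\|\phi\|_\infty\|\phi\|_4^2$ and $g\lambda\to0$, the stationary equation and (4) also give

$$\|\phi\|_\infty^2\le C\lambda,\qquad\|gn\|_\infty=o(\varepsilon).\tag{12}$$

**The limit.** Let $\phi\Rightarrow u$. By (8) and (11), the moments of $n$ tend to those of $n_u$. Hence $u$ minimizes $\mathcal E$ among normalized $z$-even functions, and so does $|u|$. It follows that, after a choice of phase, $u$ is the positive ground state of

$$h=-\tfrac12(\partial_s^2+\partial_z^2)+W,\qquad W=K*n_u .$$

Here $W$ is a convex polynomial on $\mathbb R^3$, restricted to a plane through the $z$ axis. Let $e$ be the ground-state eigenvalue. A prime on a potential will mean $\partial/\partial(\rho^2)$. Then $W'\ge3\int r^4dn_u>0$, and we put $\omega=\int W'u^2\,ds\,dz$.

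Finally, use the expansion

$$K_\ell=r^6-\ell^6r^{12}+O(\ell^{12}r^{18}).\tag{13}$$

With (11), it gives $\mathcal V=\mathcal P(\rho^2,z)+O(\varepsilon^3(1+r)^{18})$. The diagonal matrix polynomial $\mathcal P$ has coefficients tending to those of $W(1+\beta\sigma_z)$. Each derivative of $\mathcal V$ is bounded by $C(1+r)^6$ and converges locally uniformly in the same way. Testing $H\phi=\mu\phi$ against $T_m\tau$ shows that $\mu\to e$.

### 3.2. The ordering of the angular-momentum levels

Let $E_j$ be the bottom of the spectrum of $H^0$ in sector $j$. By (8), the profile of $H^0T_j\tau$ tends to $(h\tau)\chi_0+\beta W\tau\,\sigma_z\chi_0$, and $\sigma_z\chi_0\perp\chi_0$. Expand $\langle\eta-T_j\tau,(H^0+C)(\eta-T_j\tau)\rangle\ge0$ and optimize over $\tau$. For $|j|\le L$ this gives

$$\eta\Rightarrow v\quad\text{implies}\quad\liminf\langle\eta,H^0\eta\rangle\ge\langle v,hv\rangle .\tag{14}$$

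By compactness and the min-max principle, the two lowest eigenvalues in sector $j$ tend to those of $h$, uniformly in $|j|\le L$. So $E_j$ is simple and is followed by a gap of order one. Its eigenfunction $\phi_j\Rightarrow u$ is even in $z$. The profile $a_j(q,z)$ is chosen real, which is possible because $H^0$ acts on profiles as a real operator.

We need the following regularity: $\|(1+d)^k\partial^\alpha\hat\phi_j\|\le C_{k,\alpha}$ for all $k$ and $\alpha$. The case $k=0$ is (11). Suppose the bounds hold for some $k$. The Fourier transform of $\mathcal V(1+r^2)^{-5}$ decays rapidly, uniformly in $\lambda$, and $d$ is Lipschitz. Hence $\|(1+d)^k\widehat{\mathcal V\phi_j}\|\le C$. The eigenvalue equation gives the bound for $k+2$ with $\alpha=0$, and interpolation gives it for $k+1$ and all $\alpha$.

The profiles can therefore be cut off to $q>\lambda/2$ with an error smaller than any power of $\varepsilon$. They then form a bounded set in the Schwartz space.

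**Lemma 1.** *Uniformly in $|j|\le L$, one has $a_j-a_m=O(\varepsilon^{3/2})$ in every Schwartz seminorm, and*

$$E_j-E_m=\varepsilon^2\big[\omega(j-m)(j+m-\beta)+o(1)(j-m)^2\big].\tag{15}$$

*For $|j|>L$, one has $E_j\ge E_m+cL^2\varepsilon^2$.*

*Proof.* Use $a_m$ as a trial profile in sector $j$. By (7),

$$(H^0-E_m)a_m=q_0^{-2}\big[j^2-m^2-(j-m)\sigma_z\big]\mathcal P'(s^2,z)a_m+O(\varepsilon^3L^C).$$

The expectation values of $\mathcal P'$ and $\sigma_z\mathcal P'$ tend to $\omega$ and $\beta\omega$. The gap now gives (15) and $\|a_j-a_m\|=O(\varepsilon^2L^C)$. Interpolation gives the Schwartz estimate. Since $|2m-\beta|<1$,

$$(j-m)(j+m-\beta)\ge(1-|2m-\beta|)(j-m)^2\ge c(j-m)^2 .$$

Now let $\psi$ be a normalized lowest eigenfunction in any sector $j>0$ with $E_j\le E_m+1$. The operator $R=\partial_x-i\partial_y$ lowers $j$ by one and commutes with the kinetic terms. Integration by parts gives

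$$\langle R\psi,(H^0-E_j)R\psi\rangle=\big\langle\psi,\big[\tfrac12(\partial_x^2+\partial_y^2)\mathcal V-(2j-\sigma_z)\mathcal V'\big]\psi\big\rangle\le C-cj,$$

where we used (11) and $W'\ge c$. Thus $E_{j-1}<E_j$ once $j$ exceeds a fixed constant. Descending to $j\le L$ and using (15) proves the last claim. For $j<0$, use $\partial_x+i\partial_y$. ∎

### 3.3. The effect of the contact repulsion

Write $\chi(q_0)=(\chi_+,\chi_-)$, so that $\chi_+^2-\chi_-^2=\kappa$. From $\|\Lambda\phi_m\|\le C$, Lemma 1 and interpolation,

$$a_j=u_\lambda\,\chi(q_0)+O(\varepsilon^{1/2}),\qquad u_\lambda\to u,\tag{16}$$

in the Schwartz space, with $u_\lambda$ independent of $j$ for $|j|\le L$.

The component of $\phi_j$ with orbital number $l=j\mp\frac12$ is $(2\pi)^{-1/2}e^{il\theta}\int i^lJ_l(q\rho)\sqrt q\,a_{j,\pm}\,dq$. For $t\ge1+l^2$,

$$i^lJ_l(t)=(2\pi t)^{-1/2}\big[e^{i(t-\pi/4)}+(-1)^le^{-i(t-\pi/4)}+O((1+l^2)/t)\big].$$

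Put $Z=e^{i(q_0\rho-\pi/4)}u_\lambda(\rho,z)$. In the region $\Omega=\{\varepsilon L^3<\rho<1\}$ we obtain

$$\phi_{j,\pm}=\frac{e^{il\theta}}{\sqrt{2\pi\rho}}\Big[\chi_\pm\big(Z+(-1)^l\bar Z\big)+O\Big(\frac{\varepsilon^{1/2}+\varepsilon L^2/\rho}{1+z^2}\Big)\Big].\tag{17}$$

The leading part of $|\phi_j|^2$ is $[|u_\lambda|^2+(-1)^{j-1/2}\kappa\,\mathrm{Re}Z^2]/(\pi\rho)$. In the integral of a product of two such densities, the terms linear in $\kappa$ oscillate, and integration by parts bounds them by $O(1)$. The terms quadratic in $\kappa$ give $O(\kappa^2L)=O(1)$. Therefore

$$\int_\Omega|\phi_m|^2|\phi_j|^2=\Theta+O(1),\qquad cL\le\Theta\le CL,\tag{18}$$

with $\Theta$ independent of $j$. The bound $|\phi_m|^2\le C\min(\lambda,1/\rho)/(1+z^2)$ shows that $\int_{\mathbb R^3}|\phi_m|^4=\Theta+O(\ln L)$.

The gap gives $\|\phi-\phi_m\|\le C\|gn\phi\|$ for a suitable phase of $\phi$. By (12) this is $o(\varepsilon)$, whence $\int n^2\le CL$. That in turn improves the bound to $O(\varepsilon^{3/2}L^{1/4})$. Interpolate with (11), and project $H\phi=\mu\phi$ on $\phi_m$. For every $k$ we get

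$$\|(1+r)^k(\phi-\phi_m)\|=O(\varepsilon^{4/3}),\qquad\mu=E_m+g\Theta+o(\varepsilon^2).\tag{19}$$

Decompose a function in sector $j$, $|j|\le L$, as $\eta=\gamma\phi_j+\tilde\eta$ with $\tilde\eta\perp\phi_j$. Equations (18) and (19) give $g\int n|\phi_j|^2\ge\mu-E_m-o(\varepsilon^2)$. By (12), the cross term of $gn$ is $o(\varepsilon)|\gamma|\|\tilde\eta\|$. Thus

$$\langle\eta,(H-\mu)\eta\rangle\ge\big[E_j-E_m-o(\varepsilon^2)\big]|\gamma|^2+(1-o(1))\langle\tilde\eta,(H^0-e)\tilde\eta\rangle .\tag{20}$$

The last term is at least $c\|\tilde\eta\|_*^2$, by the gap and (10). For $|j|>L$ we use $gn\ge0$ and $g\Theta=o(L^2\varepsilon^2)$. With Lemma 1, we conclude that

$$H-\mu\ge c\varepsilon^2\quad\text{in every sector }j\ne m.\tag{21}$$

### 3.4. The rigidity of the limit state

Let $\mathbb E$ denote the average over $u^2ds\,dz\,d\varphi/2\pi$. As before, $\mathbf r=(s\cos\varphi,s\sin\varphi,z)$, and we set $\mathbf e=(-\sin\varphi,\cos\varphi,0)$.

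A limiting perturbation consists of a real relative change of amplitude $f(s,z,\varphi)$ and a sideways displacement $\xi_\perp(\varphi)$. Its density $\nu$ and energy $\mathfrak q$ are defined by

$$\int G\nu=\mathbb E\,[2fG+\xi_\perp\mathbf e\cdot\nabla G],\qquad\mathfrak q=\tfrac12\mathbb E|\nabla_{s,z}f|^2+\omega\,\mathbb E\xi_\perp^2+\tfrac12K(\nu,\nu).$$

**Lemma 2.** *A nonzero perturbation has $\mathfrak q>0$ in each of the following cases.*

*(i) $f$ has zero mean at each $\varphi$, and $\int\mathbf r\,\nu=0$.*

*(ii) $\xi_\perp=0$ and $f=2\,\mathrm{Re}(f_2e^{2i\varphi})$, where $f_2(s,z)$ is even in $z$ and has any mean.*

*Proof.* We first show that for each zero-mean $f(s,z)$ there is a planar vector field $\xi$, depending linearly on $f$, such that

$$2\,\mathbb E fG=\mathbb E\,\xi\cdot\nabla G,\qquad\mathbb E|\nabla f|^2\ge\mathbb E\,\xi\cdot(\mathrm{Hess}\,W)\xi .\tag{22}$$

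The ground state in a convex potential is log-concave [13]. So $u=e^{-\Phi}$ with $\mathsf M=\mathrm{Hess}\,\Phi\ge0$. Let $\mathcal L=-\frac12\nabla^2+\nabla\Phi\cdot\nabla$. Differentiating $W-e=\frac12|\nabla\Phi|^2-\frac12\nabla^2\Phi$ twice gives $\mathrm{Hess}\,W=\mathsf M^2+\mathcal L\mathsf M$.

For $f=\mathcal Lk$ with $k\in C_c^\infty$, take $\xi=\nabla k$. Then $\nabla f=(\mathcal L+\mathsf M)\xi$. Integration by parts gives the first relation in (22), and also

$$\mathbb E|\nabla f|^2=\mathbb E\Big[\xi\cdot(\mathrm{Hess}\,W)\xi+|\mathcal L\xi|^2+\sum_i\partial_i\xi\cdot\mathsf M\,\partial_i\xi\Big].$$

Such $f$ are dense, because $C_c^\infty$ is a core for every power of $h$. This proves (22).

(i) Apply (22) at each $\varphi$ and put $\Xi=\xi+\xi_\perp\mathbf e$. The vector $\mathbf e$ is an eigenvector of the 3D Hessian of $W$, with eigenvalue $2W'$. Let $(\mathbf r',\Xi')$ be an independent copy of $(\mathbf r,\Xi)$. Then $K(\nu,\nu)=-\mathbb E\,\Xi\cdot\mathrm{Hess}K(\mathbf r-\mathbf r')\,\Xi'$, and so

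$$\mathfrak q\ge\tfrac14\mathbb E\,(\Xi-\Xi')\cdot\mathrm{Hess}K(\mathbf r-\mathbf r')\,(\Xi-\Xi')\ge0 .$$

If $\mathfrak q=0$, then $\Xi$ is constant. Since $\mathbb E\,\Xi=\int\mathbf r\,\nu=0$, the perturbation vanishes.

(ii) The $z$-even second harmonic of $|\mathbf r-\mathbf r'|^6$ is $6(r^2+r'^2)\mathrm{Re}(\zeta^2\bar\zeta'^2)$. Define

$$t_0=\mathbb Es^2,\qquad t=\mathbb E(r^2s^2)/t_0,\qquad D_2=2\,\mathbb Ef_2s^2,\qquad D_4=2\,\mathbb Ef_2s^2r^2 .$$

The Cauchy-Schwarz inequality gives $t\ge t_0$. We have

$$\mathfrak q=\mathbb E|\nabla f_2|^2+6\,\mathrm{Re}(D_2\bar D_4)=\mathbb E|\nabla f_2|^2+\frac3{2t}\big(|D_4+tD_2|^2-|D_4-tD_2|^2\big).$$

The function $F=s^2(r^2-t)$ has zero mean. Hence (22) gives

$$|D_4-tD_2|^2\le B\,\mathbb E|\nabla f_2|^2,\qquad B=\mathbb E\,\nabla F\cdot(\mathrm{Hess}\,W)^{-1}\nabla F .$$

It remains to prove $B<2t/3$.

We use $\xi\cdot\mathrm{Hess}K(\mathbf v)\xi=6|\mathbf v|^4|\xi|^2+24|\mathbf v|^2(\mathbf v\cdot\xi)^2$. Its average over $\mathbf v=\mathbf r\pm\mathbf r'$ is

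$$6(r^2+r'^2)^2|\xi|^2+24r^2(\mathbf r\cdot\xi)^2+24r'^2(\mathbf r'\cdot\xi)^2+24r^2r'^2|\xi|^2\Big(\sum c_i^2+4c_1c_2c_3\Big),$$

where the $c_i$ are the cosines of the angles between $\mathbf r,\mathbf r',\xi$. The last bracket is nonnegative. Indeed, if $c_1c_2c_3=-k^3<0$, then $\sum c_i^2\ge3k^2$, and the Gram inequality $1-\sum c_i^2-2k^3\ge0$ forces $k\le\frac12$. In the $(s,z)$ plane we therefore have

$$\mathrm{Hess}\,W\ge6\,\mathrm{diag}\big(r^4+2t_0r^2+3t_0t,\ r^4\big).$$

Now $\nabla F=2s\,(r^2+s^2-t,\ sz)$ and $s^2z^2\le r^4/4$. With $\varrho=r^2/t$, this gives

$$B\le\frac23\,\mathbb E\,s^2\Big[\frac t{t_0}\,\frac{\max\{(\varrho-1)^2,(2\varrho-1)^2\}}{\varrho^2+2\varrho+3}+\frac14\Big].$$

The fraction containing the maximum is at most $\frac13+\frac25\varrho$. For $(\varrho-1)^2$ this follows by comparing coefficients. For $(2\varrho-1)^2$ it reduces to $6\varrho^2-43\varrho+88\ge0$, whose discriminant is negative. Since $\mathbb Es^2\varrho=t_0\le t$,

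$$B\le\frac{2t}3\Big(\frac13+\frac25+\frac14\Big)=\frac{59}{60}\cdot\frac{2t}3 .$$

So $\mathfrak q\le0$ forces $f_2$ to be constant with $D_4+tD_2=0$, that is, $f_2=0$. ∎

### 3.5. The energy and stability of the SV solitons

For a perturbation $\eta$, put $\nu=2\,\mathrm{Re}\,\phi^\dagger\eta$ and $\nu_z=2\,\mathrm{Re}\,\phi^\dagger\sigma_z\eta$. Impose the constraints

$$\langle\phi,\eta\rangle=0,\qquad\int\mathbf r\,\nu=0 .\tag{23}$$

The second-order change of the energy at fixed norm is then

$$\begin{aligned}Q(\eta)={}&\langle\eta,(H-\mu)\eta\rangle+\frac g2\int\nu^2+\frac b{2\ell^6}\Big(\int\nu_z\Big)^2\\&+\tfrac12K_\ell(\nu,\nu)+\beta K_\ell(\nu,\nu_z)-\tfrac b2K_\ell(\nu_z,\nu_z).\end{aligned}$$

We call the three terms in the second line the nonlocal terms.

**Lemma 3.** *For large $\lambda$, $Q(\eta)>0$ for every nonzero $\eta$ satisfying (23).*

*Proof.* The form and the constraints split according to the $z$-parity and the azimuthal index $p\ge0$, which couples sectors $m\pm p$. The kernels $|\mathbf r-\mathbf r'|^6$ and $|\mathbf r-\mathbf r'|^{12}$ contain only harmonics $p\le3$ and $p\le6$, respectively. By (13), the remainder contributes $O(\varepsilon^3)\|\eta\|^2$. So (21) settles all $p\ge7$.

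Suppose that $Q(\eta)\le0$ along a sequence with fixed $p\le6$ and fixed parity. For $p\ge1$, write

$$\eta=\gamma_+\phi_{m+p}+\gamma_-\phi_{m-p}+\tilde\eta,\qquad X=\gamma_++\bar\gamma_-,\qquad Y=\gamma_+-\bar\gamma_- ,$$

with $\tilde\eta\perp\phi_{m\pm p}$. For odd parity, $\gamma_\pm=0$. For $p=0$ there is one coefficient $\gamma$, which is $o(1)\|\eta\|$ by (19) and (23).

Normalize $\varepsilon^2|\gamma|^2+\|\tilde\eta\|_*^2=1$, adding $|X|^2$ to the left side when $p=2$. By (20),

$$\langle\eta,(H-\mu)\eta\rangle\ge c\big(\varepsilon^2|\gamma|^2+\|\tilde\eta\|_*^2\big).\tag{24}$$

The sector components of $\tilde\eta$ have limits $v_\pm\perp u$. Put $f=\mathrm{Re}(v_+e^{ip\varphi}+v_-e^{-ip\varphi})/u$, with a single term if $p=0$. The contribution of $\tilde\eta$ to a moment $\int\bar G\nu$ tends to $2\,\mathbb Ef\bar G$. By (11), its contribution to $\int\bar G\nu_z$ is $O(1/A)$. By (14), its contribution to the right side of (20) is at least $\frac12\mathbb E|\nabla_{s,z}f|^2-o(1)$.

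To find the contributions of $\gamma_\pm$, take $G=\zeta^pP(\rho^2,z)$, with $P$ a $z$-even monomial. By (7), $G$ acts on Schwartz profiles in sector $j$ as

$$s^pP-\frac{ip}{q_0}\Big(j+\frac{p-\sigma_z}2\Big)s^{p-1}P+O(\varepsilon^2).$$

The coefficients of $\gamma_+$ and $\bar\gamma_-$ in $\int\bar G\nu$ are the complex conjugates of its matrix elements at $j=m$ and $j=m-p$. For $\nu_z$, one inserts $\sigma_z$. By Lemma 1 and (19), all profiles may be replaced by $a_m$, with error $O(\varepsilon^{4/3})$. Since $a_m$ is real, odd powers of $s=i\partial_q$ have zero expectation value. Using (16), we obtain for even $p\ge2$

$$\int\bar G\nu=(\mathbb Es^pP+o(1))X+2\,\mathbb Ef\bar G+o(1),\qquad\int\bar G\nu_z=O(A^{-1})(1+|X|).\tag{25}$$

For odd $p$ we obtain

$$\begin{aligned}\int\bar G\nu&=i\varepsilon p\,(\mathbb Es^{p-1}P)\big(mX+\tfrac p2Y\big)+2\,\mathbb Ef\bar G+o(1),\\\int\bar G\nu_z&=-\tfrac i2\varepsilon p\,(\mathbb Es^{p-1}P+o(1))X+O(A^{-1}).\end{aligned}\tag{26}$$

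*Case $p=5$.* All moments are bounded, so the nonlocal terms are $o(1)$. Then (24) contradicts $Q\le0$.

*Case $p=4,6$.* By (25), the nonlocal terms are at least $-CA\varepsilon^2|X|^2-o(1)$. For even $p$, Eq. (17) shows that $\phi_{m\pm p}=e^{\pm ip\theta}\phi_m$ in $\Omega$, up to the error stated there. With (12), (18) and (19), this gives

$$\int\nu^2\ge cL|X|^2-C|\gamma|^2-C\lambda\|\tilde\eta\|^2 .$$

After multiplication by $g$, the last two terms are $o(1)$. Since $gL=\varepsilon^2L^{3/4}\gg A\varepsilon^2$, the contact repulsion dominates. Again (24) contradicts $Q\le0$.

*Case $p=1,3$, even parity.* These harmonics of $-|\mathbf r-\mathbf r'|^6$ come from $6(r^2+r'^2)^2\,\mathbf r\cdot\mathbf r'+8(\mathbf r\cdot\mathbf r')^3$. Thus $-K(\nu_z,\nu_z)$ is a sum of products of the moments in (26), with positive coefficients. Since $\mathbb Es^{p-1}P>0$,

$$-K(\nu_z,\nu_z)\ge c\varepsilon^2|X|^2-CA^{-2}.$$

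This term is multiplied by $b\to\infty$, while $b/A^2\to0$ and all other terms of $Q$ are bounded below. Hence $\varepsilon X\to0$.

Set $\xi_\perp=-p\,\mathrm{Re}(e^{ip\varphi}\lim\varepsilon Y)$. By (26), the moments of $\nu$ tend to those defined in Section 3.4. By (15), the $\gamma_\pm$ terms of (20) tend to $\omega\,\mathbb E\xi_\perp^2$. So $\mathfrak q\le\liminf Q\le0$, and Lemma 2(i) gives $f=\xi_\perp=0$.

*Case $p=2$, even parity.* Add $\mathrm{Re}(e^{2i\varphi}\lim X)$ to $f$. By (25), $\mathfrak q\le\liminf Q\le0$. Lemma 2(ii) shows that the enlarged $f$ vanishes. Taking its mean at fixed $\varphi$ gives $X\to0$.

*Case $p=0$, or $p\le3$ with odd parity.* Only $\tilde\eta$ contributes in the limit, and the nonlocal terms containing $\nu_z$ are $o(1)$. Lemma 2(i) gives $f=0$.

In each of the last three cases, all moments of $\nu$ tend to zero and the nonlocal terms are at least $-o(1)$. Then (24) gives $\liminf Q>0$, a contradiction. ∎

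**Proof of the theorem.** Existence and localization were shown in Section 3.1. Fix a large $\lambda$, and allow the constants to depend on it. By (10), $Q$ is a coercive form on $H^1$ plus a weakly continuous one. Lemma 3 therefore implies $Q(\eta)\ge c\|\eta\|_{H^1}^2$ under (23).

Let $\|\psi\|=1$ with $D(\psi)$ small. By the implicit function theorem, a translation and a phase shift bring $\psi$ to the form $\phi+\eta$, with $\mathrm{Im}\langle\phi,\eta\rangle=0$ and $\int\mathbf r\,\nu=0$. The Jacobian is triangular and invertible, because $2\,\mathrm{Re}\langle x_i\phi,\partial_k\phi\rangle=-\delta_{ik}$. The norm constraint gives $\mathrm{Re}\langle\phi,\eta\rangle=-\|\eta\|^2/2$. Taylor expansion then yields

$$E(\psi)-E(\phi)\ge c\|\eta\|_{H^1}^2-C\|\eta\|_{H^1}^3,$$

which proves (a).

For (b), the normalized solution has $E\le E(\phi)+C\delta$ at all times. The interaction energy is $L^2$-continuous on bounded subsets of $H^1$. Hence a normalized function that is close to the orbit of $\phi$ in $L^2$, and has energy at most slightly above $E(\phi)$, is also close to it in $H^1$. While the $L^2$ distance stays small, (a) thus gives $D(\psi(t))\le C\sqrt\delta$. That distance is continuous in $t$, so the bound holds for all $t$. ∎

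## 4. Conclusion

A binary condensate with Rashba SOC, contact repulsion and unequal RRI coefficients supports nonlinearly stable 3D SV solitons of every vorticity in free space. The vorticity $S$ is the integer part of $\beta/2$. Compared with Refs. [7, 8], the bound on $S$ is removed, and numerical evidence of robustness or linear stability is replaced by a proof of stability for all time. A lattice is not needed, and a sufficiently weak real one does not destroy the soliton.

The result is asymptotic. The threshold in $\lambda$ is not computed and may be very large, since the scales in (2) are separated only by powers of $\ln\lambda$. We therefore make no claim about the parameter values simulated in Refs. [7, 8]. Only local minimality is proved. Mixed modes, isotropic Weyl coupling and lattices with gain and loss are not covered.
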